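\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of $\Gamma$-Convergence for a\\
Variational Model for Lithium-Ion Batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the sharp interface limit of the chemo-elastic energy
$$I_\eps[u,c]=\int_\Omega\Big(\frac1\eps f(c)+\eps|\nabla c|^2
+\frac1\eps\,\mathbb{C}(e(u)-ce_0):(e(u)-ce_0)\Big)\,dz,$$
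which Stinson identified on planar star-shaped domains by means of a two-well
rigidity estimate. We give an elementary proof. Convolution preserves the
relation $e(u)=ce_0$, and a single product kernel turns every admissible
interface into a nearly optimal transition. The proof works on all bounded
Lipschitz sets. It also evaluates the interfacial energy density, which equals
the Modica--Mortola constant for each admissible normal.
\end{abstract}

\noindent\textbf{Key words:} Gamma convergence, lithium-ion batteries, linear
elasticity, mollification

\noindent\textbf{AMS Classifications:} 49J45, 74G65, 74N99

\section{Introduction}

When a lithium-ion battery is cycled, its cathode material may split into a
lithium-rich and a lithium-poor phase. The two phases prefer different lattice
spacings, so the separation strains the crystal and contributes to its wear
(see \cite{Bazant}). Cogswell and Bazant \cite{CB} describe this with a phase
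field model that couples a Cahn--Hilliard energy to linear elasticity.

We use the scaling of \cite{Stinson}. Let $\Omega\subset\R^2$ be open and
bounded. For a displacement $u\in H^1(\Omega,\R^2)$ and a concentration
$c\in H^1(\Omega,[0,1])$, set
\begin{equation}\label{energy}
I_\eps[u,c,\Omega]:=\int_\Omega\Big(\frac1\eps f(c)+\eps|\nabla c|^2
+\frac1\eps\,\mathbb{C}(e(u)-ce_0):(e(u)-ce_0)\Big)\,dz,
\end{equation}
and set $I_\eps:=\infty$ on the rest of $H^1(\Omega,\R^2)\times L^2(\Omega,[0,1])$.
Here $e(u):=\frac12(\nabla u+\nabla u^T)$, and $f:=\bar f-\min_{[0,1]}\bar f$
with
$$\bar f(s):=\omega s(1-s)+KT\big(s\log s+(1-s)\log(1-s)\big).$$
Our standing assumptions on the constants, the stiffness tensor $\mathbb C$, and
the lattice misfit $e_0$ are
\begin{equation}\label{hyp}
\omega>2KT>0,\qquad
\mathbb C\xi:\xi>0\ \text{ for }\xi\in\R^{2\times2}_{\rm sym}\setminus\{0\},\qquad
e_0\in\R^{2\times2}_{\rm sym},\quad \det e_0\le0 .
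\end{equation}
Then $f$ has two wells, $\mu_0\in(0,1/2)$ and $\mu_1=1-\mu_0$. If $e_0=0$, the
variables $u$ and $c$ decouple and the problem is the classical one solved in
\cite{MM,Modica}. We therefore take $e_0\ne0$.

The $\Gamma$-limit of \eqref{energy} without its elastic term is a multiple of
the perimeter \cite{MM,Modica,Sternberg}. For solid-solid transitions, with
energy $\int\frac1\eps W(\nabla u)+\eps|\nabla^2u|^2$, the situation is harder,
since optimal transitions need not be one-dimensional. That problem was treated
by Conti, Fonseca, and Leoni \cite{CFL} for two point wells, and by Conti and
Schweizer \cite{CSlin,CSnonlin} for frame indifferent wells in the plane. See
\cite{DF} for higher dimensions and \cite{DDFS} for space-dependent wells.

Stinson \cite{Stinson} found the $\Gamma$-limit of \eqref{energy} by adapting
\cite{CSlin}. He defines the interfacial energy through a cell problem. A
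construction on refining grids gives an $H^{1/2}$ estimate on suitable lines,
and this allows optimal sequences for the cell problem to be cut and glued.
Strict star-shapedness is used to reduce to finitely many separated interfaces.
We know of no other proof in the literature.

To state the result, write $a\odot b:=\frac12(a\otimes b+b\otimes a)$. Call
$\nu\in S^1$ \emph{compatible} if $(\mu_1-\mu_0)e_0=a\odot\nu$ for some
$a\in\R^2$, and in that case put
$$\bar u_\nu(z):=\mu_0e_0z+\max\{z\cdot\nu,0\}\,a .$$
For any $\nu\in S^1$, put $\bar c_\nu:=\mu_0+(\mu_1-\mu_0)\chi_{\{z\cdot\nu>0\}}$.
Thus $e(\bar u_\nu)=\bar c_\nu e_0$ for compatible $\nu$. Let $Q_\nu$ be the
open unit square centered at $0$ with two sides parallel to $\nu$. The cell
formula of \cite{Stinson} is
\begin{equation}\label{cell}
\K(\nu):=\inf\Big\{\liminf_{i\to\infty}I_{\eps_i}[u_i,c_i,Q_\nu]:\ \eps_i\to0,\
(u_i,c_i)\to(\bar u_\nu,\bar c_\nu)\text{ in }H^1\times L^2\Big\}.
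\end{equation}
Finally, let
$$\X(\Omega):=\{(u,c)\in H^1(\Omega,\R^2)\times BV(\Omega,\{\mu_0,\mu_1\}):e(u)=ce_0\},
\qquad \sigma:=2\int_{\mu_0}^{\mu_1}\sqrt{f(s)}\,ds .$$

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\Omega\subset\R^2$ be a bounded open set with
Lipschitz boundary. In the strong topology of
$H^1(\Omega,\R^2)\times L^2(\Omega,[0,1])$, the functionals $I_\eps$
$\Gamma$-converge as $\eps\to0$ to
$$I_0[u,c,\Omega]:=\begin{cases}
\int_{J_c}\K(\nu)\,d\Hone&\text{if }(u,c)\in\X(\Omega),\\
\infty&\text{otherwise,}\end{cases}$$
where $J_c$ is the jump set of $c$ and $\nu$ is its normal. Moreover,
$\K(\nu)=\sigma$ for every compatible $\nu$.
\end{thm}

For star-shaped $\Omega$, the first assertion is Theorem 1.1 of \cite{Stinson}.
(Our theorem numbers for that paper refer to its arXiv version.) The same
construction handles a prescribed mass.

\begin{thm}\label{mass}
In the setting of Theorem \ref{main}, let $m_0\in[\mu_0,\mu_1]$ and
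$m_\eps=m_0+o(\sqrt\eps)$. The $\Gamma$-convergence remains valid if $I_\eps$
and $I_0$ are set to $\infty$ unless the mean of $c$ is $m_\eps$ and $m_0$,
respectively.
\end{thm}

Theorem 1.2 of \cite{Stinson} is stated for arbitrary $m_\eps\to m_0$. Remarks
\ref{rate1} and \ref{rate2} show that a condition on the rate is necessary.

The proof rests on one difference between \eqref{energy} and the second-order
models. In \eqref{energy} the double well acts only on the scalar $c$, while the
elastic term vanishes on the \emph{linear} space $\{e(u)=ce_0\}$. So we may
mollify a pair $(u,c)\in\X(\Omega)$ with any kernel, and no elastic energy is
created in the interior of $\Omega$. We choose the kernel so that the mollified
jump is a nearly optimal Modica--Mortola profile for both possible normals at
once. A fixed cutoff takes care of the boundary. The matching lower bound is
obtained by discarding the elastic term. No quantitative rigidity estimate and
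no gluing of cell sequences is needed.

Several ingredients are known. The lower bound is the argument of
\cite{MM,Modica}. That flat compatible interfaces are free of stress is classical
\cite{Kh}. Theorem \ref{struct} is a local form of
\cite[Proposition 2.2]{CSlin}; we reprove it by the wave equation argument of
Dolzmann and M\"uller \cite{DM} (see also \cite{DPR}). Upper bounds by
mollification are due to Conti and De Lellis \cite{CDL} and to Poliakovsky
\cite{Pol1,Pol2}, and the idea of fitting the kernel to the optimal profile is
Poliakovsky's. His general theorems concern limits with
$\nabla u\in BV\cap L^\infty$ on the whole space, and we do not use them. Our
contribution is to observe that $\K=\sigma$ and that one fixed kernel and one
cutoff give a recovery sequence on any Lipschitz set.

Section \ref{sec:prelim} collects standard facts. Sections \ref{sec:compact} and
\ref{sec:liminf} describe the limiting pairs and prove the lower bound. The
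kernel is introduced in Section \ref{sec:char}, and Theorem \ref{main} is proved
in Section \ref{sec:limsup}. Section \ref{sec:mass} treats the mass constraint.

\section{Preliminaries}\label{sec:prelim}

We write $z=(x,y)$, and $B_r$ for the open ball of radius $r$ centered at $0$.
The chemical energy density is denoted by
$$g_\eps(c):=\frac1\eps f(c)+\eps|\nabla c|^2 .$$

\paragraph{The potential.}
The function $f$ is continuous on $[0,1]$, smooth on $(0,1)$, and satisfies
\begin{equation}\label{sym}
f(1-s)=f(s).
\end{equation}
Its second derivative $\frac{KT}{s(1-s)}-2\omega$ is strictly decreasing on
$(0,1/2]$ and negative at $1/2$. Also $f'(0+)=-\infty$ and $f'(1/2)=0$. Hence
$f'$ has exactly one zero $\mu_0$ in $(0,1/2)$, we have $f''(\mu_0)>0$, and $f$
vanishes exactly at $\mu_0$ and $\mu_1=1-\mu_0$.

\paragraph{The misfit.}
Since $\det e_0\le0$, there are orthonormal vectors $p,r$ and numbers
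$\alpha,\beta\geq0$ with
$e_0=\alpha^2p\otimes p-\beta^2r\otimes r=(\alpha p+\beta r)\odot(\alpha p-\beta r)$.
We may therefore fix $\lambda\neq0$ and linearly independent unit vectors
$\nu_1,\nu_2$ such that
\begin{equation}\label{cases}
\text{(a)}\quad e_0=\lambda\,\nu_1\odot\nu_2
\qquad\text{or}\qquad
\text{(b)}\quad e_0=\lambda\,\nu_1\odot\nu_1 .
\end{equation}
The vectors $\pm\nu_1$ are compatible, and in case (a) so are $\pm\nu_2$. In
case (b), $\nu_2$ only serves to complete the basis.

\paragraph{Functions of bounded variation.}
Besides the compactness and lower semicontinuity theorems in $BV$, we use two
standard facts (see \cite{AFP}).

First, if $\Omega$ is bounded and Lipschitz, every $c\in BV(\Omega)$ has an
extension in $BV(\R^2)$ with $|Dc|(\partial\Omega)=0$
\cite[Definition 3.20 and Proposition 3.21]{AFP}. Truncation does not increase
the measure $|Dc|$. Thus every $c\in BV(\Omega,\{\mu_0,\mu_1\})$ has an
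extension, still called $c$, with
\begin{equation}\label{ext}
c\in BV_{\rm loc}(\R^2,[\mu_0,\mu_1]),\qquad |Dc|(\partial\Omega)=0 .
\end{equation}

Second, let $\rho\in C_c^\infty(B_R)$ be a probability density and
$\rho_\eps:=\eps^{-2}\rho(\cdot/\eps)$. For $c\in BV_{\rm loc}(\R^2)$ and Borel
sets $A$,
\begin{equation}\label{mollBV}
\int_A|\nabla(\rho_\eps*c)|\,dz\le|Dc|(A+B_{R\eps}),\qquad
\int_A|\rho_\eps*c-c|\,dz\le R\eps\,|Dc|(A+B_{R\eps}).
\end{equation}
Likewise, for $u\in H^1(\Omega,\R^2)$ and $A+B_{R\eps}\subset\Omega$,
\begin{equation}\label{mollH1}
\|\rho_\eps*u-u\|_{L^2(A)}\le R\eps\,\|\nabla u\|_{L^2(\Omega)} .
\end{equation}
The first estimate follows from Fubini's theorem. The other two follow by
averaging the usual bounds for difference quotients against $\rho_\eps$.

\section{Compactness}\label{sec:compact}

From now on $\Omega$ is a bounded open set with Lipschitz boundary. Let
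$\Phi(s):=2\int_{\mu_0}^s\sqrt{f(t)}\,dt$, a strictly increasing $C^1$ function on
$[0,1]$. By Young's inequality,
\begin{equation}\label{young}
\int_\Omega|\nabla\Phi(c)|\,dz\le\int_\Omega g_\eps(c)\,dz\le I_\eps[u,c,\Omega].
\end{equation}

\begin{thm}\label{compact}
Suppose $\eps_i\to0$ and $\sup_iI_{\eps_i}[u_i,c_i,\Omega]<\infty$. Along a
subsequence, $c_i\to c$ and $e(u_i)\to ce_0$ in $L^2$ for some
$c\in BV(\Omega,\{\mu_0,\mu_1\})$. If $\Omega$ is connected, then after
subtracting infinitesimal rigid motions, $u_i$ converges in $H^1$ along this
subsequence.
\end{thm}

\begin{proof}
By \eqref{young}, $\Phi(c_i)$ is bounded in $W^{1,1}$, so a subsequence converges
a.e.\ to a $BV$ function. Applying $\Phi^{-1}$, we get $c_i\to c$ a.e.\ and in
$L^2$. Since $\int f(c_i)\to0$, the limit takes only the values $\mu_0,\mu_1$.
Then $\Phi(c)=\sigma\chi_{\{c=\mu_1\}}$ is in $BV$, and so is $c$. By \eqref{hyp},
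$\|e(u_i)-c_ie_0\|_{L^2}^2\le C\eps_i$, which gives $e(u_i)\to ce_0$. The last
claim follows from Korn's inequality \cite{Nitsche} applied to $u_i-u_j$.
\end{proof}

Near each point, a limiting concentration has at most one interface, and that
interface is straight.

\begin{thm}\label{struct}
Let $(u,c)\in\X(\Omega)$ and $z_0\in\Omega$. In a neighborhood of $z_0$, the
function $c$ agrees a.e.\ either with a constant or with $\bar c_\nu(\cdot-z_0)$
for some compatible $\nu\in\{\pm\nu_1,\pm\nu_2\}$.
\end{thm}

\begin{proof}
In the sense of distributions, every symmetrized gradient $e=e(u)$ satisfies
\begin{equation}\label{SV}
\partial_{yy}e_{11}-2\partial_{xy}e_{12}+\partial_{xx}e_{22}=0 .
\end{equation}
For $e=c\,a\odot b$ with constant vectors $a,b$, this reads
$(a_1\partial_y-a_2\partial_x)(b_1\partial_y-b_2\partial_x)c=0$. We use the
coordinates $s=z\cdot\nu_1$, $t=z\cdot\nu_2$, and work on a coordinate rectangle
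in $\Omega$ around $z_0$.

In case (a) of \eqref{cases} the equation is $\partial_s\partial_tc=0$, so
$c=h_1(s)+h_2(t)$. If neither $h_1$ nor $h_2$ were a.e.\ constant, their sum would
have at least three essential values. Hence $c$ depends only on $s$ or only on
$t$. In case (b) the equation is $\partial_t^2c=0$, so $c$ is affine in $t$ for
a.e.\ $s$. Being two-valued, it depends only on $s$.

A two-valued $BV$ function of one variable has finitely many jumps. Shrinking the
rectangle finishes the proof.
\end{proof}

\section{Liminf bound}\label{sec:liminf}

\begin{thm}\label{liminf}
Let $\eps_i\to0$ and $(u_i,c_i)\to(u,c)$ in $H^1\times L^2$, and suppose that
$\ell:=\liminf_iI_{\eps_i}[u_i,c_i,\Omega]$ is finite. Then $(u,c)\in\X(\Omega)$
and $\sigma\Hone(J_c)\le\ell$.
\end{thm}

\begin{proof}
Pass to a subsequence whose energies are finite and converge to $\ell$. Theorem
\ref{compact} gives $(u,c)\in\X(\Omega)$. Since
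$\Phi(c_i)\to\sigma\chi_{\{c=\mu_1\}}$ in $L^1$, lower semicontinuity of the total
variation and \eqref{young} yield
$\sigma\Hone(J_c)=\sigma|D\chi_{\{c=\mu_1\}}|(\Omega)\le\ell$.
\end{proof}

\section{Characterization of interfacial energy}\label{sec:char}

A \emph{profile} is a smooth nondecreasing function $q:\R\to[\mu_0,\mu_1]$ that
equals $\mu_0$ near $-\infty$ and $\mu_1$ near $+\infty$. Its energy is
$$\sigma_q:=\int_\R\big(f(q)+|q'|^2\big)\,dt .$$

\begin{lem}\label{profile}
For each $\delta>0$ there is a profile with $\sigma_q<\sigma+\delta$.
\end{lem}

\begin{proof}
For $\gamma>0$, solve $q'=\sqrt{f(q)+\gamma}$ from $q(0)=\mu_0$ until $q$ reaches
$\mu_1$, and extend $q$ by constants. The energy of this Lipschitz function is at
most $2\int_{\mu_0}^{\mu_1}\sqrt{f+\gamma}\,ds$, which is less than $\sigma+\delta$
for small $\gamma$. Mollifying $q$ at a small scale preserves the strict
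inequality.
\end{proof}

Given a profile $q$, we define the kernel
\begin{equation}\label{kernel}
\rho(z):=|\det(\nu_1,\nu_2)|\;k(z\cdot\nu_1)\,k(z\cdot\nu_2),
\qquad k:=\frac{q'}{\mu_1-\mu_0}.
\end{equation}
It is a smooth probability density supported in some ball $B_R$. Under
$\rho\,dz$, each of the coordinates $z\cdot\nu_1$ and $z\cdot\nu_2$ has density
$k$. Consequently, for $j=1,2$,
\begin{equation}\label{key}
(\rho_\eps*\bar c_{\nu_j})(z)
=\mu_0+(\mu_1-\mu_0)\int_{-\infty}^{z\cdot\nu_j/\eps}k(t)\,dt
=q\Big(\frac{z\cdot\nu_j}{\eps}\Big).
\end{equation}
Since $\bar c_{-\nu_j}=1-\bar c_{\nu_j}$ a.e., we also have
$\rho_\eps*\bar c_{-\nu_j}=1-q(z\cdot\nu_j/\eps)$.

\begin{prop}\label{chem}
Let $(u,c)\in\X(\Omega)$, extend $c$ as in \eqref{ext}, and set
$c_\eps:=\rho_\eps*c$. Then
\begin{equation}\label{interior}
\lim_{\eps\to0}\int_\Omega\eta\,g_\eps(c_\eps)\,dz=\sigma_q\int_{J_c}\eta\,d\Hone
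\qquad\text{for all }\eta\in C_c^\infty(\Omega).
\end{equation}
Moreover, there is a constant $C_q$ such that for all $\eps>0$ and all Borel sets
$A\subset\Omega$,
\begin{equation}\label{rough}
\int_A\Big(g_\eps(c_\eps)+\frac1\eps|c_\eps-c|\Big)\,dz\le C_q\,|Dc|(A+B_{R\eps}).
\end{equation}
\end{prop}

\begin{proof}
By a partition of unity, it suffices to prove \eqref{interior} when $\eta$ is
supported in one of the neighborhoods of Theorem \ref{struct}. If $c$ is constant
there, both sides vanish. Otherwise put $\tau:=(z-z_0)\cdot\nu_j$, where
$\pm\nu_j$ is the normal of the interface. By \eqref{key}, for small $\eps$ the
function $c_\eps$ equals $q(\tau/\eps)$ or $1-q(\tau/\eps)$ near $\supp\eta$. In
both cases, by \eqref{sym},
$$g_\eps(c_\eps)=\frac1\eps\big(f(q)+|q'|^2\big)\Big(\frac\tau\eps\Big).$$
As $f(q)+|q'|^2$ has compact support and integral $\sigma_q$, we obtain
\eqref{interior}.

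For \eqref{rough}, note that $c_\eps$ takes values in $[\mu_0,\mu_1]$, where $f$
is Lipschitz, and that $f(c)=0$ in $\Omega$. Hence $f(c_\eps)\le C|c_\eps-c|$ in
$\Omega$. Also $\eps|\nabla c_\eps|\le\|\nabla\rho\|_{L^1}$, so that
$\eps|\nabla c_\eps|^2\le\|\nabla\rho\|_{L^1}|\nabla c_\eps|$. Now apply
\eqref{mollBV}.
\end{proof}

\section{Limsup bound}\label{sec:limsup}

\begin{thm}\label{limsup}
Let $(u,c)\in\X(\Omega)$ and $\delta>0$. There are pairs
$(u_\eps,c_\eps)\to(u,c)$ in $H^1\times L^2$, with $\mu_0\le c_\eps\le\mu_1$ and
$\|c_\eps-c\|_{L^1(\Omega)}=O(\eps)$, such that
$$\limsup_{\eps\to0}I_\eps[u_\eps,c_\eps,\Omega]\le\sigma\Hone(J_c)+\delta .$$
\end{thm}

\begin{proof}
Fix a profile $q$, an open set $U$ compactly contained in $\Omega$, and
$\eta\in C_c^\infty(\Omega,[0,1])$ with $\eta=1$ on $U$. Let $\rho$ be the kernel
\eqref{kernel} and extend $c$ as in \eqref{ext}. For
$R\eps<\dist(\supp\eta,\partial\Omega)$, define
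$$c_\eps:=\rho_\eps*c,\qquad u_\eps:=u+\eta\,(\rho_\eps*u-u).$$
Then $(u_\eps,c_\eps)\to(u,c)$ in $H^1\times L^2$ and $\mu_0\le c_\eps\le\mu_1$.
The $L^1$ bound is \eqref{rough} with $A=\Omega$.

On $\supp\eta$ we have $e(\rho_\eps*u)=\rho_\eps*(ce_0)=c_\eps e_0$. Therefore
$$e(u_\eps)-c_\eps e_0=(1-\eta)(c-c_\eps)\,e_0+(\rho_\eps*u-u)\odot\nabla\eta
\qquad\text{in }\Omega .$$
We split $g_\eps=\eta g_\eps+(1-\eta)g_\eps$, and use $|c_\eps-c|\le1$ and
\eqref{mollH1}. This gives
\begin{align*}
I_\eps[u_\eps,c_\eps,\Omega]\le{}&\int_\Omega\eta\,g_\eps(c_\eps)\,dz
+C\int_{\Omega\setminus U}\Big(g_\eps(c_\eps)+\frac1\eps|c_\eps-c|\Big)\,dz\\
&+CR^2\eps\,\|\nabla\eta\|_{L^\infty}^2\|\nabla u\|_{L^2(\Omega)}^2,
\end{align*}
where $C$ depends only on $\mathbb C$ and $e_0$. The last term tends to $0$, and
Proposition \ref{chem} applies to the other two. The sets
$(\Omega\setminus U)+B_{R\eps}$ decrease to a subset of
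$(\Omega\setminus U)\cup\partial\Omega$, and $|Dc|(\partial\Omega)=0$. Hence
$$\limsup_{\eps\to0}I_\eps[u_\eps,c_\eps,\Omega]
\le\sigma_q\Hone(J_c)+C\,C_q\,|Dc|(\Omega\setminus U).$$
By Lemma \ref{profile}, choose $q$ so that the first term is at most
$\sigma\Hone(J_c)+\delta/2$. Then choose $U$ so large that the second is at most
$\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{liminf} with Theorem \ref{limsup} and a diagonal argument as
$\delta\to0$. On every bounded Lipschitz open set, $I_\eps$ then
$\Gamma$-converges to the functional that equals $\sigma\Hone(J_c)$ on
$\X(\Omega)$ and $\infty$ elsewhere. For compatible $\nu$, apply this on $Q_\nu$
to the pair $(\bar u_\nu,\bar c_\nu)$, whose interface has length one. In view of
\eqref{cell}, we get $\K(\nu)=\sigma$. By Theorem \ref{struct}, the normal to
$J_c$ is compatible whenever $(u,c)\in\X(\Omega)$. So
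$\int_{J_c}\K(\nu)\,d\Hone=\sigma\Hone(J_c)$, and the limit is $I_0$.
\end{proof}

\begin{remark}
The proof extends to bounded Lipschitz sets in $\R^N$ when $e_0$ has one of the
forms \eqref{cases}, and the limit is $\sigma\mathcal H^{N-1}(J_c)$. Only two
changes are needed. First, replace \eqref{SV} by the identity
$$\partial_w^2(ev\cdot v)-2\partial_v\partial_w(ev\cdot w)+\partial_v^2(ew\cdot w)=0,
\qquad v,w\in\R^N .$$
If $e_0w=0$, choosing $v$ with $e_0v\cdot v\ne0$ gives $\partial_w^2c=0$, and so
$\partial_wc=0$ because $c$ is two-valued. Choosing $v,w$ in the plane of
$\nu_1,\nu_2$ then gives the equation used in Theorem \ref{struct}. Second,
complete $\nu_1,\nu_2$ to a basis and use $N$ factors in \eqref{kernel}.
\end{remark}

\section{Mass Constraint}\label{sec:mass}

We correct the mass by the familiar device of adding a constant to $c$, and we
offset the resulting strain with an affine displacement.

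\begin{proof}[Proof of Theorem \ref{mass}]
The mean of $c$ is continuous under $L^2$ convergence, so the lower bound follows
from Theorem \ref{main}. For the upper bound, let $(u,c)\in\X(\Omega)$ with $c$ of
mean $m_0$, and take $(u_\eps,c_\eps)$ from Theorem \ref{limsup}. Then
$$t_\eps:=m_\eps-\frac1{|\Omega|}\int_\Omega c_\eps\,dz=o(\sqrt\eps).$$
The pairs $(u_\eps+t_\eps e_0z,\,c_\eps+t_\eps)$ converge to $(u,c)$ and have the
required mass. Their gradient and elastic energies are those of
$(u_\eps,c_\eps)$. For small $\eps$, the values of $c_\eps+t_\eps$ lie in
$[\mu_0/2,1-\mu_0/2]$, where $f''$ is bounded. Since $f'(c)=0$, Taylor's formula
gives
$$\frac1\eps\int_\Omega|f(c_\eps+t_\eps)-f(c_\eps)|\,dz
\le\frac C\eps\Big(|t_\eps|\,\|c_\eps-c\|_{L^1(\Omega)}+t_\eps^2\Big)\to0 .$$
A diagonal argument as $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}\label{rate1}
One cannot replace $o(\sqrt\eps)$ by $O(\sqrt\eps)$. Since $f''\ge f''(\mu_0)$ on
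$(0,\mu_0]$, we have $f(s)\ge\kappa\max\{\mu_0-s,0\}^2$ on $[0,1]$ with
$\kappa:=f''(\mu_0)/2>0$. Take $m_\eps=\mu_0-\sqrt\eps$. By Jensen's inequality,
every pair of mean $m_\eps$ has $I_\eps\ge\kappa|\Omega|$. On the other hand,
$I_0[\mu_0e_0z,\mu_0,\Omega]=0$.
\end{remark}

\begin{remark}\label{rate2}
Some rate can be necessary even when $\mu_0<m_0<\mu_1$. Let
$\nu_1=(1,0)$, $\nu_2=(0,1)$, and $e_0=\nu_1\odot\nu_2$, and consider the strictly
star-shaped domain $\Omega=(-1,1)^2\setminus[0,1)^2$. By Theorem \ref{struct},
the jump set of any $(u,c)\in\X(\Omega)$ is a union of horizontal and vertical
chords of $\Omega$. Each chord has length $1$ or $2$, and a chord of length $1$
cuts off an area of at most $1$. Hence $I_0\ge2\sigma$ whenever
$|\{c=\mu_1\}|\in(1,2)$.

Put $M(\theta):=\mu_0+(\mu_1-\mu_0)\theta/3$. For fixed $\theta\in(1,2)$, Theorems
\ref{compact} and \ref{liminf} show that all pairs of mean $M(\theta)$ have
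$I_\eps\ge\frac32\sigma$ once $\eps$ is small. The same then holds for the means
$m_\eps:=M(\theta_\eps)$ if $\theta_\eps\downarrow1$ slowly enough. However,
$(\bar u_{\nu_2},\bar c_{\nu_2})$ has mean $M(1)=\lim m_\eps$ and energy
$I_0=\sigma$.
\end{remark}

\end{document}
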